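\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\e{\varepsilon}

\title{\bf List-coloring extensions on surfaces\\ with lists below the Heawood number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a $k$-colorable graph on a surface of Euler genus $\e>0$ in which some vertices, at pairwise distance at least 4, are precolored and the rest have $k$-lists. Dean and Hutchinson proved that the precoloring extends when $k$ is the Heawood number $H=H(\e)$. We prove that it extends whenever $k>H+7-2\sqrt{H+5}$, while for $2\le k\le H+2-2\sqrt H$ even a single precolored vertex can prevent a list-coloring. For large genus we narrow this gap to at most one value of $k$, and for almost all $\e$ we close it: an extension is guaranteed if and only if $k>H+3-2\sqrt{H+1}$. The main tool is a sharp analogue of Ohba's conjecture for lists of two sizes.
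\end{abstract}

\section{Introduction}

For a set $P$ of vertices of a graph $G$, write $dist(P)\ge d$ if every path joining two vertices of $P$ has at least $d$ edges. Albertson~\cite{albertson} asked whether, for some $d$, every precoloring of such a set in a planar graph extends when the other vertices have 5-lists. Dvo\v{r}\'ak, Lidick\'y, Mohar and Postle~\cite{dlmp} showed that it does. Postle and Thomas~\cite{pt} proved the same on every surface, provided that $d$ and the lengths of all noncontractible cycles are large in terms of the genus.

We place no restriction on the embedding. Throughout, $S_\e$ is a surface, orientable or not, of Euler genus $\e>0$, and
\[H(\e)=\Big\lfloor\frac{7+\sqrt{24\e+1}}{2}\Big\rfloor\]
is its Heawood number. Albertson and Hutchinson~\cite{ah} showed that for $\e\ne3$ precolorings with $dist(P)\ge6$ extend to $H(\e)$-colorings. Dean and Hutchinson obtained a list version with the optimal distance.

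\begin{thm}[\cite{dh}]\label{thm:dh}
A graph on $S_\e$ can be list-colored if the vertices of a set $P$ with $dist(P)\ge4$ have 1-lists and the remaining vertices have $H(\e)$-lists.
\end{thm}

Hutchinson~\cite{hutch} later allowed $(H(\e)-2)$-lists on one face, still with $H(\e)$-lists elsewhere. When nothing is precolored, $(H(\e)-1)$-lists suffice for graphs without $K_{H(\e)}$, by theorems of B\"ohme, Mohar and Stiebitz~\cite{bms} and of Kr\'al' and \v{S}krekovski~\cite{ks}. We know of no earlier result that lowers the list-size in Thm.~\ref{thm:dh} under only the necessary assumption that the graph can be colored with that many colors.

Say that $S_\e$ has the \emph{$k$-extension property} if every $k$-colorable graph on $S_\e$ can be list-colored whenever the vertices of a set $P$ with $dist(P)\ge4$ have 1-lists and the remaining vertices have $k$-lists. Since all graphs on $S_\e$ are $H(\e)$-colorable, Thm.~\ref{thm:dh} says precisely that $S_\e$ has the $H(\e)$-extension property. Our first main result shows that about $2\sqrt{H(\e)}$ colors can be saved, and no more.

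\begin{thm}\label{thm:main}
Let $\e>0$ and $H=H(\e)$. If $k>H+7-2\sqrt{H+5}$, then $S_\e$ has the $k$-extension property. If $2\le k\le H+2-2\sqrt H$, then the property fails, even with $|P|=1$.
\end{thm}

This lowers the list-size of Thm.~\ref{thm:dh} for every $\e\ge12$ and leaves at most five values of $k$ undecided on any surface. As the examples have just one precolored vertex, increasing the distance would not help. Our second main result locates the threshold more exactly when the genus is large. Put
\[f(k)=\binom{k-3}{2}+(k-4)\big\lceil2\sqrt{k-1}\,\big\rceil+k-1.\]

\begin{thm}\label{thm:large}
There is a constant $k_0$ such that the following holds for all $k\ge k_0$. If $3\e<f(k)$, then $S_\e$ has the $k$-extension property. If $3\e\ge f(k)+k^{2/3}$, then the property fails, even with $|P|=1$.
\end{thm}

The bound $f(k)$ is exactly the best that Euler's formula can give, for there is a counterexample with $|E|-3|V|+6=f(k)$. The term $k^{2/3}$ is present because we determine the genus of that one graph only approximately.

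\begin{cor}\label{cor:almost}
For large $\e$, Thms.~\ref{thm:main} and~\ref{thm:large} leave at most one value of $k\ge2$ undecided. For all $\e$ outside a set of density zero and all $k\ge2$, the surface $S_\e$ has the $k$-extension property if and only if
\[k>H(\e)+3-2\sqrt{H(\e)+1}.\]
\end{cor}

The distance 4 cannot be lowered when $K_k$ embeds on $S_\e$; as in~\cite{dh}, attach a precolored pendant vertex to each vertex of $K_k$. The proof of Thm.~\ref{thm:main} shows exactly what happens at distance 3.

\begin{cor}\label{cor:three}
Let $k\ge11$ and $k>H(\e)+7-2\sqrt{H(\e)+5}$, let $G$ embed on $S_\e$, and let $dist(P)\ge3$. Then $G$ can be colored from every assignment of 1-lists to $P$ and $k$-lists to the other vertices if and only if some $k$-coloring of $G$ is constant on $P$.
\end{cor}

For ordinary coloring, the setting of~\cite{ah}, far fewer than $H(\e)\approx\sqrt{6\e}$ colors are needed.

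\begin{cor}\label{cor:ordinary}
If $k\ge\sqrt{3\e}+5$ and $G$ is a $k$-colorable graph on $S_\e$, then every $k$-coloring of a set $P$ with $dist(P)\ge4$ extends to a $k$-coloring of $G$. This fails for $4\le k\le\sqrt{3\e}$.
\end{cor}

Our proofs build on the solution of Ohba's conjecture by Noel, Reed and Wu~\cite{nrw} and on earlier work of Reed and Sudakov~\cite{rs}. In Section~4 we also note that known results answer the first question posed in~\cite{dh}. Section~6 lists what we leave unsettled.

\section{Background results on list-coloring,\\ critical graphs and Euler's formula}

Graphs are finite and simple, and $G_1+G_2$ is the join of $G_1$ and $G_2$. We write $L(v)$ for the list of $v$, $e(S)$ for the number of edges inside a vertex set or graph $S$, and $e(S,T)$ for the number of edges between $S$ and $T$. A vertex is \emph{universal} if it is adjacent to all others.

Let $\eta(G)=|E(G)|-3|V(G)|+6$. By Euler's formula $\eta(G)\le3\e$ for every graph on $S_\e$ with at least three vertices. For integers $N\ge4$,
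\begin{equation}\label{eq:heawood}
H(\e)\ge N\quad\text{if and only if}\quad3\e\ge\binom{N-3}{2}.
\end{equation}
By the Map Color Theorem~\cite{ringel}, $K_N$ has orientable genus $\lceil(N-3)(N-4)/12\rceil$, and $K_{H(\e)}$ embeds on $S_\e$ unless $S_\e$ is the Klein bottle, on which $K_6$ embeds. A graph on an orientable surface embeds on every surface of larger Euler genus.

\begin{thm}[\cite{nrw}]\label{thm:nrw}
A $q$-colorable graph with at most $2q+1$ vertices is $q$-list-colorable.
\end{thm}

A graph is \emph{$q$-critical} if it has chromatic number $q$ and all its proper subgraphs are $(q-1)$-colorable. The next two facts are due to Gallai.

\begin{thm}[\cite{gallai}]\label{thm:gallai}
Let $R$ be a $q$-critical graph with $q+i$ vertices, where $q\ge4$ and $i\le q-2$. Then $R$ is the join of two nonempty critical graphs, and
\[e(R)\ge\binom q2+i(q-1)-\binom i2-1.\]
\end{thm}

We use the theorem of Alon and Tarsi for bipartite graphs in the following form. By Hall's theorem its hypothesis gives an orientation in which each vertex $v$ has outdegree less than $|L(v)|$.

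\begin{thm}[\cite{at}]\label{thm:at}
A bipartite graph can be list-colored if $e(T)\le\sum_{v\in T}(|L(v)|-1)$ for every set $T$ of vertices.
\end{thm}

A graph with lists is \emph{list-critical} if it cannot be list-colored but each proper induced subgraph can. Each vertex $v$ then has degree at least $|L(v)|$. The next lemma is standard; see~\cite{kierstead, rs, nrw}.

\begin{lem}\label{lem:pot}
Let $\Gamma$ be list-critical and let $C$ be the union of its lists. Then $|C|<|V(\Gamma)|$, and there is an injection $h\colon C\to V(\Gamma)$ with $c\in L(h(c))$ for all $c\in C$.
\end{lem}

\begin{proof}
For $T\subseteq C$ let $N(T)$ be the set of vertices whose lists meet $T$. Suppose $|N(T)|\le|T|$ for some nonempty $T$, and take $T$ minimal. By Hall's theorem $T$ can be matched onto $N(T)$. This matching and a list-coloring of $\Gamma-N(T)$ together color $\Gamma$, a contradiction. So $|N(T)|>|T|$ for all nonempty $T$, which gives both claims.
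\end{proof}

The following lemma adapts a random coloring argument of~\cite{rs}.

\begin{lem}\label{lem:weights}
\begin{enumerate}
\item Vertices whose lists have sizes $z_v$ with $\sum_v1/(z_v+1)<1$ can be given distinct colors from their lists.
\item Let $Y$ be a $q$-colorable graph with lists, and let $A$ be a set of at least $q$ colors. If
\[\sum_{v\in V(Y)}\frac{|A\setminus L(v)|}{|L(v)\setminus A|+1}<|A|,\]
then some list-coloring of $Y$ uses at most $q$ colors of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Order the vertices by increasing $z_v$. The $i$th vertex has $z_v\ge i$, since otherwise the first $i$ terms would sum to at least 1. So a greedy choice proves part~1.

For part~2, assign distinct colors of $A$ to the $q$ color classes uniformly at random, and let each vertex take the color of its class if that color is in its list. A vertex $v$ stays uncolored with probability $|A\setminus L(v)|/|A|$. For some outcome, therefore, the sum of $1/(|L(v)\setminus A|+1)$ over the uncolored vertices is less than 1. By part~1 these vertices can be given distinct colors outside $A$.
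\end{proof}

\begin{lem}\label{lem:count}
Let $\Gamma$ be list-critical, with $m+x$ vertices and all lists of size at least $m$, where $m\ge6$.
\begin{enumerate}
\item If $x>m$, then $\eta(\Gamma)\ge m^2-\frac{11}2m+3$.
\item If $x\le m$, then $\eta(\Gamma)\ge\binom{m-2}2+(x-1)(m-3)-\binom{x-1}2-1$.
\end{enumerate}
\end{lem}

\begin{proof}
All degrees are at least $m$. So if $x>m$, then $\eta(\Gamma)\ge(2m+1)(m-6)/2+6$, which is part~1.

If $x\le m$, then $\Gamma$ is not $m$-colorable by Thm.~\ref{thm:nrw}. Take an $(m+1)$-critical subgraph, with $m+1+i$ vertices say. The other $i'=x-1-i$ vertices meet at least $i'm-\binom{i'}2$ edges. Adding the bound of Thm.~\ref{thm:gallai} gives $e(\Gamma)\ge\binom{m+1}2+(x-1)m-\binom{x-1}2-1$, which is part~2.
\end{proof}

\section{Results on graphs with few vertices}

This section makes no use of embeddings. An \emph{$m$-instance} is a graph $\Gamma$ with lists of size at least $m$ that has an \emph{admissible partition}: a partition of $V(\Gamma)$ into independent sets $V_0,V_1,\ldots,V_m$, possibly empty, such that all lists on $V_0$ have size at least $m+1$. Its \emph{excess} is $x=|V(\Gamma)|-m$. A vertex is \emph{short} if its list has size exactly $m$. The instance is \emph{bad} if it cannot be list-colored.

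Suppose that in some admissible partition of a bad $m$-instance, a class $V_i$ with $i\ge1$ and $|V_i|\ge2$ has a color $c$ common to all its lists. Deleting $V_i$ and removing $c$ from all lists gives a bad $(m-1)$-instance of excess $x-|V_i|+1$. We call this step a \emph{reduction}. A vertex that is short after the reduction was short before it and had $c$ in its list.

An instance is \emph{reduced} if it is list-critical and admits no reduction. Starting from a bad $m$-instance of excess $x\le m$, we can alternately pass to a list-critical subgraph and perform a reduction until we reach a reduced $m_0$-instance. If this takes $\rho$ reductions and the final excess is $x_0$, then
\begin{equation}\label{eq:reduce}
m_0=m-\rho\quad\text{and}\quad x_0\le x-\rho\le m_0.
\end{equation}
Here $m_0\ge1$, since a bad instance has at least one vertex.

For the next two lemmas, fix a reduced $m$-instance $\Gamma$ of excess $x\le m$ and any admissible partition. Let $C$ be the union of the lists and $\delta=|C|-m$. Among $V_1,\ldots,V_m$, let $V_1,\ldots,V_t$ be the classes with at least two vertices, and let $K$ be the union of the others. Put
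\[W=V_0\cup V_1\cup\cdots\cup V_t,\qquad a=\sum_{i=1}^t(|V_i|-1),\qquad b=|V_0|.\]

\begin{lem}\label{lem:reduced}
No class is empty, so that $|K|=m-t$, $x=a+b$ and $|W|=x+t$. Every vertex of $K$ is universal. Moreover $t\ge1$, $1\le\delta\le x-1$, and
\begin{equation}\label{eq:class}
|V_i|-1\ge m/\delta>1\qquad\text{for }1\le i\le t.
\end{equation}
\end{lem}

\begin{proof}
If a class were empty, Thm.~\ref{thm:nrw} would color $\Gamma$. In particular $V_0\ne\emptyset$, so $\delta\ge1$. Lemma~\ref{lem:pot} gives $\delta\le x-1<m$.

Each list misses at most $\delta$ colors of $C$, and for $1\le i\le t$ each color is missed by a list on $V_i$. Hence $|V_i|\delta\ge m+\delta$, which is~\eqref{eq:class}. This applies to every admissible partition, so none has a class other than $V_0$ of size exactly two. If $u\in K$ had a nonneighbor, moving that vertex into the class of $u$ would create such a class. Finally, if $t=0$, we could color $K$ and then $V_0$ greedily.
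\end{proof}

The first two steps of the next proof follow the treatment of frequent colors in~\cite{nrw}.

\begin{lem}\label{lem:core}
Suppose also that $|W|\le m$. Then
\begin{enumerate}
\item there is a set $A$ of $m$ colors such that every list-coloring of $W$ uses more than $t$ colors of $A$;
\item every vertex of $K$ is short;
\item $e(W)\ge m-|W|$, $m\le ab+t-1$, and $x\ge2\sqrt m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s=|K|=m-t$ and $\gamma=|V(\Gamma)|-|C|$, so that $\gamma+\delta=x\le s$. Add colors of $C$ to the lists on $K$ for as long as $\Gamma$ stays uncolorable. It suffices to prove the lemma for the enlarged lists. The injection $h$ of Lemma~\ref{lem:pot} is still valid for them. Let $Q$ be the set of colors common to all lists on $K$.

Step 1. We show that $|Q|\ge t+1$. Let $c\in C\setminus Q$, say $c\notin L(u)$ with $u\in K$. By the maximality of the lists, some proper coloring $\varphi$ gives $u$ the color $c$ and gives every other vertex a color from its list. Choose $\varphi$ so that $\varphi(h(c'))=c'$ for as many colors $c'$ as possible. If a color $c'\in C$ were unused, recoloring $h(c')$ with $c'$ would either list-color $\Gamma$ or contradict this choice. So $\varphi$ has $|C|$ color classes, of which at most $\gamma$ have more than one vertex. As $u$ is universal, $\{u\}$ is a class.

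Give each color class the intersection of the lists of its vertices. These lists have no system of distinct representatives, so there is a family $\mathcal S$ of classes whose lists have a union $N$ with $|N|<|\mathcal S|$. Each class other than $\{u\}$ has its own color in its list. Therefore $\{u\}\in\mathcal S$, and $N$ consists exactly of the colors of the other classes in $\mathcal S$. In particular $c\notin N$.

Let $R$ be the union of the one-vertex classes in $\mathcal S$, and let $\ell\le\gamma$ be the number of larger classes in $\mathcal S$. Then $u\in R$ and $|R|\le2m-2\ell$. Each list on $R$ lies in $N$, and so contains at least $m-\ell$ colors not used outside $R$. No vertex with $c$ in its list lies in $R$. If $K$ had $\gamma+1$ such vertices, then $R$ would meet at most $m-\gamma\le m-\ell$ classes of the admissible partition. By Thm.~\ref{thm:nrw} we could recolor $R$ and obtain a list-coloring of $\Gamma$, which is impossible.

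Thus each color of $C\setminus Q$ is missing from at least $s-\gamma\ge\delta$ of the $s$ lists on $K$. Each of these lists misses at most $\delta$ colors. Hence $|C\setminus Q|\le s$ and $|Q|\ge m+\delta-s\ge t+1$.

Step 2. Choose $Q_0\subseteq Q$ with $|Q_0|=t$, and greedily choose distinct colors $c_u\in L(u)\setminus Q_0$ for $u\in K$. Let $A$ consist of $Q_0$ and the colors $c_u$. A list-coloring of $W$ that uses at most $t$ colors of $A$ would extend to $K$: give $u$ the color $c_u$ if it is unused, and otherwise a new unused color of $Q_0$. This proves part~1.

If some vertex of $K$ is not short, we can make the same choices with $|Q_0|=t+1$ by treating that vertex last. We obtain a set $A'$ of $m+1$ colors of which every list-coloring of $W$ uses more than $t+1$. But $|A'\setminus L(v)|\le|L(v)\setminus A'|+1$ for all $v$, and $|W|<|A'|$. This contradicts Lemma~\ref{lem:weights} with $q=t+1$, and proves part~2.

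Step 3. Give each vertex of $V_0$ a color from its list outside $A$. For $v\in W\setminus V_0$, remove from $L(v)$ the colors used on its neighbors in $V_0$. Suppose $b_v$ colors are removed and $z_v$ colors outside $A$ remain. Since the list had at least $|A|$ colors, it misses at most $z_v+b_v$ colors of $A$. By part~1 and Lemma~\ref{lem:weights} with $q=t$,
\[m\le\sum_{v\in W\setminus V_0}r_v,\qquad\text{where }r_v=\frac{z_v+b_v}{z_v+1}.\]
Now $r_v\le b_v\le b$ if $b_v\ge1$, and $r_v<1$ if $b_v=0$. Hence $e(W)\ge\sum b_v\ge m-|W|$.

We claim that $\sum_{v\in V_i}r_v<b(|V_i|-1)+1$ for $1\le i\le t$. This is clear if some $v\in V_i$ has $b_v=0$. Otherwise the sum is at most $\sum_{v\in V_i}b_v$, which is at most $b(|V_i|-1)$ because no color was common to the lists on $V_i$. Summing over $i$ gives $m<ab+t$.

Finally suppose $x^2<4m$. If $t=1$, then $m\le ab\le x^2/4$, a contradiction. Let $t\ge2$. By~\eqref{eq:class}, $a(x-1)\ge tm>t(x^2-1)/4$, so that $a>t(x+1)/4$. As $x\ge2$,
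\[a-b=2a-x>\frac{(t-2)x+t}2\ge t-1.\]
Thus $(a-b)^2/4\ge t^2/4\ge t-1$, and $m\le ab+t-1\le x^2/4$, again a contradiction.
\end{proof}

We can now prove an analogue of Thm.~\ref{thm:nrw} for two list-sizes. The permitted excess drops from linear in $m$ to $2\sqrt m$. (A square-root threshold also appears in Sikora's analogue~\cite{sikora} for the Alon--Tarsi number.)

\begin{thm}\label{thm:ohba}
For $m\ge4$, every $m$-instance with fewer than $m+2\sqrt m$ vertices can be list-colored.
\end{thm}

\begin{proof}
Suppose a bad instance has excess $x<2\sqrt m\le m$, and pass to a reduced $m_0$-instance as in~\eqref{eq:reduce}. If that instance has $|W|\le m_0$, then Lemma~\ref{lem:core} gives $x\ge2\sqrt{m_0}+\rho\ge2\sqrt m$, a contradiction.

Otherwise $x_0+t\ge m_0+1$, while $2t\le a\le x_0-1$ by Lemma~\ref{lem:reduced}. Hence $3x_0\ge2m_0+3$, and so $x\ge\lceil(2m+3)/3\rceil$. This is at least $2\sqrt m$ for $m\ge4$, a contradiction.
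\end{proof}

Write $j(m)=\lceil2\sqrt m\,\rceil$. The next theorem bounds the number of edges in the smallest bad instances. An example in Section~4 shows that both theorems are sharp.

\begin{thm}\label{thm:extremal}
Let $m$ be sufficiently large, let $\Gamma$ be a bad $m$-instance of excess $x=j(m)$, and let $X$ be its set of short vertices. Then $X$ contains a universal vertex, and
\[e(\Gamma)+|X|\ge\binom{m+1}2+m(x+1).\]
\end{thm}

\begin{proof}
By Thm.~\ref{thm:ohba}, $\Gamma$ is list-critical.

Case A. Suppose $\Gamma$ is reduced, and fix any admissible partition. Since $|W|=x+t\le2x\le m$, Lemma~\ref{lem:core} applies; let $A$ be the set it provides.

First we show that $t=1$. By~\eqref{eq:class}, $tm\le x^2$, so $t\le4$. Then $m\le ab+t-1$ gives $(a-b)^2=x^2-4ab=O(\sqrt m)$, so $a$ and $b$ are both $(1+o(1))\sqrt m$. Also $|V_i|-1\ge m/x=(\frac12+o(1))\sqrt m$ for $1\le i\le t$. So if $t\ge2$, then $t=2$ and both $|V_1|$ and $|V_2|$ are $(\frac12+o(1))\sqrt m$.

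In that event color $V_0$ and define $z_v$ as in Step~3 above, and give each $v\in V_1\cup V_2$ the weight $\omega(v)=\min\{\frac12,\frac1{z_v+1}\}$. The list of $v$ misses at most $z_v+b$ colors of $A$, and $(z_v+b)\omega(v)\le(b+1)/2$. For a random $\alpha\in A$, the vertices of $V_i$ whose lists miss $\alpha$ therefore have expected total weight at most $|V_i|(b+1)/(2m)=\frac14+o(1)$. By Markov's inequality there are distinct $\alpha_1,\alpha_2\in A$ such that the vertices of $V_i$ missing $\alpha_i$ have total weight less than $\frac12$. Color the rest of $V_i$ with $\alpha_i$. Every uncolored vertex has $\omega(v)=1/(z_v+1)$, so by Lemma~\ref{lem:weights} these vertices can be colored outside $A$. This contradicts the choice of $A$, and so $t=1$.

Thus $W=V_0\cup V_1$ induces a bipartite graph, and $|W|=x+1$. We claim that
\begin{equation}\label{eq:W}
e(W)+|X\cap W|\ge|W|+m.
\end{equation}
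For $S\subseteq W$ put
\[D(S)=\bigcup_{v\in S}(A\setminus L(v)),\qquad g(S)=e(S)+|X\cap S|-|S|-|D(S)|.\]
Let $S$ be a largest set maximizing $g$. No color is common to the lists on $V_1$, so $D(W)=A$. If $S=W$, then~\eqref{eq:W} follows from $g(W)\ge g(\emptyset)=0$.

Suppose $S\ne W$. Joining $S$ to a copy of $K_{m-1}$ with all lists equal to $A$ gives an $m$-instance of excess less than $j(m)$. By Thm.~\ref{thm:ohba} it can be list-colored. So for some $\alpha\in A$ there is a list-coloring of $S$ that avoids $A\setminus\{\alpha\}$. For $v\in W\setminus S$, obtain $L'(v)$ from $L(v)$ by removing $A\setminus\{\alpha\}$ and the colors on the neighbors of $v$ in $S$. The first removal leaves $|L(v)|-(m-1)+|D(\{v\})\setminus\{\alpha\}|$ colors. Hence for nonempty $T\subseteq W\setminus S$,
\[\sum_{v\in T}(|L'(v)|-1)\ge|T|-|X\cap T|+|D(T)|-1-e(S,T)\ge e(T),\]
where the last step uses $g(S\cup T)\le g(S)-1$. By Thm.~\ref{thm:at} the coloring extends to a list-coloring of $W$ with at most one color of $A$. This contradiction proves~\eqref{eq:W}.

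The $m-1$ vertices of $K$ are short and universal, so
\[e(\Gamma)+|X|\ge\binom{m-1}2+(m-1)(x+2)+(x+1+m)=\binom{m+1}2+m(x+1).\]

Case B. Suppose some class $U$ of an admissible partition allows a reduction. We derive a contradiction. Let $I$ be the set of colors common to the lists on $U$, and let $\Gamma_c$ be the $(m-1)$-instance obtained by reducing with $c\in I$. For large $m$ we have $j(m-2)\ge j(m)-1$. So by Thm.~\ref{thm:ohba}, $|U|=2$, and $\Gamma_c$ has excess $j(m-1)=j(m)-1$ and is reduced. By Lemma~\ref{lem:pot}, $|I|\ge m-x\ge2$.

Apply Case~A to $\Gamma_c$ with the inherited partition, which does not depend on $c$. We have $t=1$ and $a+b=j(m)-1<2\sqrt m$, so $ab\le m-1$. By~\eqref{eq:W}, $e(W)$ plus the number of vertices of $W$ that are short in $\Gamma_c$ is at least
\[(a+b+1)+(m-1)\ge(a+1)(b+1).\]
But $e(W)\le(a+1)b$, and no vertex of $V_0$ is short. So all $a+1$ vertices of $V_1$ are short in $\Gamma_c$, and all had $c$ in their lists. This holds for every $c\in I$. As $|I|\ge2$, the lists on $V_1$ still have a common color in $\Gamma_c$, although $\Gamma_c$ is reduced.
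\end{proof}

\section{All surfaces}

From now on $m=k-1$ and $j=j(m)$. Suppose $G$ is $k$-colorable and $dist(P)\ge4$, but $G$ cannot be colored from certain 1-lists on $P$ and $k$-lists elsewhere. As in~\cite{dh}, we \emph{excise} $P$, removing each of its vertices from the graph and its color from the adjacent lists. All remaining lists have size at least $m$. We call a list-critical induced subgraph of the remaining graph an \emph{obstruction}. The distance condition has the following consequence.
\begin{itemize}
\item[$(*)$] If each vertex of a connected subgraph of $G-P$ has a neighbor in $P$, then all of them are adjacent to the same vertex of $P$.
\end{itemize}

\begin{lem}\label{lem:merge}
For $k\ge3$, an obstruction $\Gamma$ with at most $2m$ vertices is an $m$-instance.
\end{lem}

\begin{proof}
Add to $\Gamma$ a vertex $p^*$ adjacent to those vertices that have a neighbor in $P$. A $k$-coloring of this graph gives an admissible partition, in which $V_0$ consists of the vertices colored like $p^*$. If there is no $k$-coloring, take a $(k+1)$-critical subgraph $R$. It contains $p^*$ and has at most $2k-1$ vertices. By Thm.~\ref{thm:gallai}, $R=R_1+R_2$ with $p^*$ in $R_1$ and with $R_2$ critical, and hence connected. So the neighbors of $p^*$ in $R$ induce a connected graph. By $(*)$ they have a common neighbor in $P$. Then $G$ contains a copy of $R$, a contradiction.
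\end{proof}

Next we construct the examples. Let $k\ge2$, $a=\lfloor j/2\rfloor$ and $b=\lceil j/2\rceil$, so that $ab\ge m$. Partition a set $A$ of $m$ colors into sets $D_1,\ldots,D_a$ of size at most $b$, and let $0,c_1,\ldots,c_b$ be further colors. Let $B$ be the bipartite graph with sides $\{p,w_1,\ldots,w_b\}$ and $\{y_0,y_1,\ldots,y_a\}$ in which $y_0$ is adjacent to the whole first side and $y_i$ is adjacent to $p,w_1,\ldots,w_{|D_i|}$ for $i\ge1$. Define $F_k=K_{k-2}+B$.

\begin{lem}\label{lem:example}
The graph $F_k$ is $k$-colorable, has $k+j$ vertices, and satisfies $\eta(F_k)=f(k)$. It cannot be colored from a certain assignment of a 1-list to $p$ and $k$-lists to the other vertices.
\end{lem}

\begin{proof}
Since $B$ has $j+2$ vertices and $j+1+m$ edges, $F_k$ has $\binom{m+1}2+m(j+1)$ edges, and the first claims follow. Give $p$ the list $\{0\}$, give $y_0$ and the vertices of $K_{k-2}$ the list $A\cup\{0\}$, and for $i\ge1$ let
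\[L(w_i)=A\cup\{c_i\},\qquad L(y_i)=(A\setminus D_i)\cup\{0,c_1,\ldots,c_{|D_i|}\}.\]
In a list-coloring, $y_0$ and $K_{k-2}$ together use all of $A$, so each $w_i$ receives $c_i$. If the color of $y_0$ lies in $D_i$, then every color of $L(y_i)$ appears on a neighbor of $y_i$.
\end{proof}

Excising $p$ gives a bad $m$-instance of excess $j(m)$ with equality in Thm.~\ref{thm:extremal}.

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Since $k+2\sqrt m=(\sqrt m+1)^2$, the first hypothesis is equivalent to $k+j\ge H+6$. If $k\le10$, then $j\le6$ and $k\ge H$, so Thm.~\ref{thm:dh} applies. Assume therefore that $m\ge10$ and $j\ge7$. By~\eqref{eq:heawood},
\[3\e<\binom{m+j-7}2.\]
Also $m>(j-1)^2/4\ge3j-12$, so that $j\le(m+11)/3\le m-3$.

Suppose there is an obstruction $\Gamma$, with $m+x$ vertices. If $x>m$, then by Lemma~\ref{lem:count} and $m\ge10$,
\[\eta(\Gamma)\ge m^2-\tfrac{11}2m+3\ge\frac{(4m-10)(4m-13)}{18}\ge\binom{m+j-7}2,\]
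contrary to Euler's formula. So $x\le m$. By Lemma~\ref{lem:merge}, $\Gamma$ is an $m$-instance, and so $x\ge j$ by Thm.~\ref{thm:ohba}.

The function $i(m-3)-\binom i2$ is concave in $i$, increases up to $i=m-3$, and takes the same value at $m-4$ and $m-1$. Thus the bound in part~2 of Lemma~\ref{lem:count} is least at $x=j$, and
\begin{align*}
\eta(\Gamma)-\binom{m+j-7}2&\ge\binom{m-2}2+(j-1)(m-3)-\binom{j-1}2-1-\binom{m+j-7}2\\
&=4m-j^2+6j-24>4j-23>0.
\end{align*}
This again contradicts Euler's formula.

The second hypothesis gives $k+j\le H$, so $F_k$ is a subgraph of $K_H$ and embeds on $S_\e$. (On the Klein bottle it gives $k\le3$, and $F_k$ is a subgraph of $K_6$.)
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:three}]
For necessity use the lists $\{1\}$ and $\{1,\ldots,k\}$. Conversely, suppose some $k$-coloring is constant on $P$. As $dist(P)\ge3$, excising $P$ leaves an $m$-instance, with $V_0$ the rest of the color class of $P$. If it is bad, it contains a list-critical $m$-instance. The counting in the last proof, which now does not need Lemma~\ref{lem:merge}, shows that no such instance embeds on $S_\e$.
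\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:ordinary}]
Here $m\ge6$ and $3\e\le(m-4)^2<m^2-\frac{11}2m+3$. By Lemmas~\ref{lem:count} and~\ref{lem:merge}, an obstruction would be an $m$-instance of excess at most $m$, with at most $m+1$ colors in all. Each reduction removes a color, so we reach a reduced $m_0$-instance with $\delta=1$. By Lemma~\ref{lem:reduced} its excess is $a+b\ge m_0+1$, contradicting~\eqref{eq:reduce}.

For the last claim take two copies of $K_{k+1}$ that share one vertex $v$, and delete an edge $vp_1$ from the first and an edge $vp_2$ from the second. This graph is $k$-colorable, and $p_1,p_2$ are at distance 4 and agree in every $k$-coloring. For $4\le k\le\sqrt{3\e}$ it embeds on the orientable surface of Euler genus $4\lceil(k-2)(k-3)/12\rceil\le(k^2-5k+16)/3<\e$, and so on $S_\e$.
\end{proof}

\v{S}krekovski~\cite{skrek} proved that for $\e\ge5$, $\e\ne6,9$, a graph on $S_\e$ containing neither $K_{H(\e)-1}$ nor $K_{H(\e)-4}+C_5$ is $(H(\e)-2)$-colorable. Question~1 of~\cite{dh} asks for the list version. This follows quickly from Thm.~\ref{thm:nrw} and a theorem of Kostochka and Stiebitz~\cite{kost}, which says that a list-critical graph with $n$ vertices, $k$-lists ($k\ge3$) and no $K_{k+1}$ has at least $(kn+k-2)/2$ edges.

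\begin{cor}\label{cor:question}
For $\e\ge5$, $\e\ne6,9$, every $(H(\e)-2)$-colorable graph on $S_\e$ is $(H(\e)-2)$-list-colorable.
\end{cor}

\begin{proof}
Let $k=H(\e)-2\ge7$. A list-critical subgraph $\Gamma$ with $k$-lists has at least $2k+2$ vertices by Thm.~\ref{thm:nrw}, so $\eta(\Gamma)\ge k^2-5k+(k-2)/2$. This exceeds $3\e$, because $\e=5$ if $k=7$, $\e\le8$ if $k=8$, and $3\e<\binom k2\le k^2-5k$ if $k\ge9$.
\end{proof}

\section{Surfaces of large genus}

To embed $F_k$ efficiently we need three more classical facts. First, $K_{c,c,c}$ triangulates an orientable surface~\cite{white}. Second, by Xuong's theorem~\cite{xuong}, a connected graph has a one-face orientable 2-cell embedding if the edges outside some spanning tree form a connected graph with an even number of edges.

The third is the current graph construction~\cite{ringel, gt}. Let $n$ be odd, and let $D$ be a graph with all degrees 1 or 3 that has a one-face orientable 2-cell embedding. Suppose its edges are directed and carry currents in $\mathbb Z_n$, that the currents and their negatives list each nonzero element once, and that inflow equals outflow at each vertex of degree 3. Then the complete graph on $\mathbb Z_n$ has an orientable 2-cell embedding with the following faces. A leaf of $D$ with current $d$ contributes $\gcd(d,n)$ faces, bounded by the cycles $(y,y+d,y+2d,\ldots)$, which partition $\mathbb Z_n$. All other faces are triangles. We apply this to a ladder like those of Ringel and Youngs, with many leaves added.

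\begin{lem}\label{lem:embed}
The graph $F_k$ embeds on an orientable surface of Euler genus at most $f(k)/3+k^{1/2+o(1)}$.
\end{lem}

\begin{proof}
Let $k$ be large, $N=k+j$ and $b=\lceil j/2\rceil$. Choose $r$ with $3(b+1)\le r<3(b+1)+12$ and $5r\equiv N+5\pmod{12}$. Then $r=O(\sqrt k)$, and $\ell=(N-5r+11)/6$ is an odd integer. Put $R=\ell+r-4$ and $n=N-r=4R+2\ell+5$.

Let $\sigma_0,\sigma_1,\sigma_2,\ldots$ be the sequence $0,1,-1,2,-2,\ldots$, and put $c=R+1+\lfloor R/2\rfloor$ and $c'=2R+2+\lceil\ell/2\rceil$. The graph $D$ has the following arcs and currents:
\[
\begin{array}{lll}
u_i\to u_{i+1}&\text{with current }c+\sigma_i&(0\le i\le R),\\
v_i\to v_{i+1}&\text{with current }c'-\sigma_i&(0\le i\le\ell),\\
v_i\to u_i&\text{with current }\sigma_i-\sigma_{i-1}&(1\le i\le\ell),\\
v_i'\to u_i&\text{with current }\sigma_i-\sigma_{i-1}&(\ell<i\le R).
\end{array}
\]
Up to sign, the last two rows use the currents $1,\ldots,R$, the first uses $R+1,\ldots,2R+1$, and the second uses $2R+2,\ldots,2R+\ell+2=(n-1)/2$. Inflow equals outflow at each vertex of degree 3, and there are $R-\ell+4=r$ leaves. Deleting the $\ell-1$ edges of the path $v_1\cdots v_\ell$ leaves a spanning tree, so $D$ has a one-face orientable embedding. We obtain an embedding of $K_n$.

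Let $q$ be the number of faces contributed by the leaves. Up to sign, the leaf currents are $\ell+1,\ldots,R$, together with $c$, $c'$, $2R+2$, and one of $R+1$ and $2R+1$. For each such $d$, one of
\[6d-n,\qquad4d-n,\qquad12d-5n,\qquad3d-n\]
is nonzero and $O(r)$. Indeed $n=6\ell+O(r)$, the first three numbers are odd, and the last is needed only for $d\in\{2R+1,2R+2\}$, when it is at least $2(R-\ell)-2>0$. So $\gcd(d,n)=O(r)$ for every leaf. A divisor $g$ of $n$ divides at most $r/g+5$ leaf currents, so the leaves with $\gcd(d,n)=g$ contribute $O(r)$ faces. As $n$ has $n^{o(1)}$ divisors, $r\le q\le k^{1/2+o(1)}$.

Put a new vertex in each of these $q$ faces and join it to the boundary. The result is an orientable triangulation $G_1$ with $n+q\ge N$ vertices. Identifying the new vertices that come from the same leaf turns $G_1$ into $K_n+\overline{K_r}$.

Now $F_k=K_n+G_0$, where $G_0=K_{r-j-2}+B$ has $r$ vertices. The graph $B$ lacks only $ab-m=O(r)$ edges of $K_{a+1,b+1}$. So $G_0$ differs in $O(1)$ vertices and $O(r)$ edges from the graph formed by $G_2=K_{b+1,b+1,b+1}$ with a copy of $G_3=K_{b+1}$ placed on one part. Each $G_i$, $1\le i\le3$, has an orientable embedding of Euler genus $\eta(G_i)/3+O(1)$. Their disjoint union therefore has one of Euler genus at most $\eta(F_k)/3+O(r)$. From it we obtain a graph containing $F_k$ by $O(q)$ vertex identifications and insertions of vertices and edges. Each of these operations needs at most one more handle.
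\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:large}]
The second claim follows from Lemmas~\ref{lem:example} and~\ref{lem:embed}. For the first, let $k$ be large and
\[3\e<f(k)=\binom{m-2}2+(m-3)j+m.\]
Suppose $\Gamma$ is an obstruction with $m+x$ vertices. Part~1 of Lemma~\ref{lem:count} gives $x\le m$, so $\Gamma$ is an $m$-instance and $x\ge j$. Since $(x-1)(m-3)-\binom{x-1}2\ge(x-1)(m/2-2)$, part~2 gives $x=O(\sqrt m)$. Then $\binom{x-1}2=O(m)$, and part~2 gives $x=j+O(1)$.

Pass to a reduced $m_0$-instance $\Gamma_0$, with $K$, $W$ and $t$ as in Section~3. By~\eqref{eq:reduce}, $\rho\le x$, so Thm.~\ref{thm:ohba} gives $x_0\ge2\sqrt{m-x}=j-O(1)$. Hence $\rho\le x-x_0=O(1)$, and $\Gamma_0$ contains all but $O(1)$ vertices of $\Gamma$. By~\eqref{eq:class}, $t\le x_0^2/m_0=O(1)$. So $s=|K|=m-O(1)$ and $|W|=O(\sqrt m)$, and Lemma~\ref{lem:core} applies to $\Gamma_0$. It shows that $e(W)\ge m-O(\sqrt m)$ and that the vertices of $K$ are short in $\Gamma_0$, and hence in $\Gamma$. By $(*)$ they have a common neighbor $p\in P$.

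Let $\Gamma^+$ be the subgraph of $G$ induced by $V(\Gamma)\cup\{p\}$. The vertices of $W\cup\{p\}$ are adjacent to all of the clique $K$. Each of the $O(1)$ vertices of $\Gamma$ outside $\Gamma_0$ has degree at least $m$ in $\Gamma$, and so has fewer than $x$ nonneighbors in $K$. Therefore
\begin{align*}
e(\Gamma^+)&\ge\binom s2+s(m+1+x-s)+e(W)-O(\sqrt m)\\
&\ge\binom{m+1}2+m(x+1)-O(\sqrt m).
\end{align*}
This says that $\eta(\Gamma^+)\ge f(k)+(m-3)(x-j)-O(\sqrt m)$. As $\eta(\Gamma^+)\le3\e<f(k)$, we must have $x=j$.

Now Thm.~\ref{thm:extremal} applies to $\Gamma$. Some short vertex is universal, so by $(*)$ every short vertex is adjacent to $p$. Hence $e(\Gamma^+)\ge\binom{m+1}2+m(j+1)$, and $\eta(\Gamma^+)\ge f(k)>3\e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:almost}]
For large $\e$, Thm.~\ref{thm:main} shows that the property fails for $2\le k<k_0$. Since $f(k+1)-f(k)\ge k$ for large $k$, the intervals $[f(k),f(k)+k^{2/3})$ are disjoint, and the first claim follows.

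From $j^2=4k+O(\sqrt k)$ we get $f(k)=\binom{k+j-4}2+O(\sqrt k)$. Discard each $\e$ for which $3\e$ is within $2k^{2/3}$ of $\binom{k+j-4}2$ for some $k$. This discards $O(E^{5/6})$ of the integers up to $E$. For all other large $\e$, the $k$-extension property holds if and only if $3\e<\binom{k+j-4}2$. By~\eqref{eq:heawood} this means $k+j\ge H(\e)+2$, or $(\sqrt{k-1}+1)^2>H(\e)+1$, which is the stated inequality.
\end{proof}

\section{Concluding Questions}

\begin{enumerate}
\item Can Lemma~\ref{lem:embed} be refined to embed $F_k$, for large $k$, on every surface with $3\e\ge f(k)$? We have not proved this. It would turn the first part of Thm.~\ref{thm:large} into an equivalence.
\item How small can $k_0$ be in the first part of Thm.~\ref{thm:large}? It must exceed 9, since for $k=9$ the example in the proof of Cor.~\ref{cor:ordinary} embeds on the nonorientable surface with $\e=14$, while $f(9)=53$.
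\item By Thm.~\ref{thm:nrw} and Euler's formula, $k$-colorable graphs on $S_\e$ are $k$-list-colorable once $k\ge\sqrt{3\e}+O(1)$. Can the constant $\sqrt3$ be lowered?
\end{enumerate}

\end{document}
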